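# On the Mercer spectrum and the Pinsker bound of kernel regression on general domains in large dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact results on large-dimensional kernel regression have relied on designs, such as the uniform law on the sphere, for which the kernel can be diagonalized by hand. We remove this restriction. Let the design be any log-concave law of large effective dimension, with arbitrary covariance, and let the kernel be rotation invariant or convolutional. We prove that the Mercer eigenvalues are approximately those of the kernel's matrix of Taylor coefficients, and that the eigenfunctions are approximately Hermite polynomials. The number of exceptions obeys a bound of sharp order. We then determine the minimax rate for every such design and, under an explicit condition on the covariance, the Pinsker constant. The spherical constant holds for all isotropic log-concave designs except at one exponent in each period, where we show that universality can fail.

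## 1 Introduction

Consider the Gaussian sequence model $Z_j=\theta_j+\sigma n^{-1/2}\xi_j$, with parameter in the ellipsoid $\sum_j\lambda_j^{-s}\theta_j^2\le R$. For the weights of a Sobolev class, Pinsker [17] proved that the minimax quadratic risk is asymptotic to
$$
\mathcal D(\lambda)=\inf_{t>0}\Big\{Rt^s+\frac{\sigma^2}{n}\sum_j\big(1-(t/\lambda_j)^{s/2}\big)_+^2\Big\}.\tag{1}
$$
Nussbaum [14] obtained the same constant for regression on an interval. In kernel regression the $\lambda_j$ are Mercer eigenvalues, so (1) is only as explicit as our knowledge of the spectrum.

The link between kernels and wide neural networks has drawn attention to the regime $n\asymp d^\gamma$. Lu, Ding, Zhang and Lin [11] found the exact minimax risk in this regime for inner product kernels on the sphere. They left other kernels and general domains as the harder question. The obstacle is common to the whole subject: on the sphere, symmetry diagonalizes the kernel, and a general convex body has no symmetry.

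We show that symmetry is not needed. Let the design be centered and log-concave, with covariance eigenvalues $\omega_1\ge\omega_2\ge\cdots$ summing to one. Let $r=1/\omega_1$ be large. For a rotation-invariant kernel, let $b_k$ be its $k$th derivative in the inner product, and let $N(t)$ count the numbers
$$
h=b_k\,\omega_{i_1}\cdots\omega_{i_k},\qquad i_1\le\dots\le i_k,
$$
of bounded degree $k$ that exceed $t$. Theorem 3.1 states that, for each fixed $\epsilon$ and at every polynomial scale $t$,
$$
N((1+\epsilon)t)-CN(rt/C)\ \le\ \#\{j:\lambda_j>t\}\ \le\ N((1-\epsilon)t)+CN(rt/C).
$$
The error is the same count taken one degree lower. The theorem also identifies the eigenfunctions and covers kernels without rotation invariance. Theorem 3.2 deduces that the minimax risk always has the order of $\mathcal D(h)$, and gives a condition for it to be $(1+o(1))\mathcal D(h)$.

The main idea is Lemma 4.2. On a space of polynomials, a Poincaré law can behave differently from a Gaussian law only in about as many directions as are needed to approximate the *derivatives* of that space.

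### 1.1 Related works

**Risk formulas.** The polynomial regime was analyzed on the sphere in [6], and for abstract kernels in [5, 12, 13]. The abstract results take the Mercer decomposition as an input. Kernel matrices of non-spherical data at $n\asymp d^2$ are treated in [15]. Zhou, Li, Cheng and Lin [21] obtain rates for product kernels on product measures whose one-dimensional decompositions are known.

**Spectra beyond the sphere.** Liang, Rakhlin and Zhai [10] treat independent coordinates by a triangular change of polynomial basis. With this device, Wortsman and Loureiro [20] find the eigenvalues of inner product kernels on anisotropic Gaussian data up to constant factors, and they ask for the Mercer decomposition. Lemma 4.3 uses a version of the same device. Glazer and Mikulincer [8] study the related covariance of tensor powers for product measures and balls.

**The Hermite eigenstructure ansatz.** Karkada, Turnbull, Liu and Simon [9] proposed the eigenvalues $h$ above, with Hermite eigenfunctions, and tested the proposal on image data. They proved it for Gaussian data in the limits of a wide Gaussian kernel and of rapidly decaying coefficients. Rizzi, Wortsman and Loureiro [18] adopt a version of it as a conjecture for Gaussian data. Theorem 3.1 proves the ansatz, with a bound on its exceptions, for dependent non-Gaussian data.

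**Tools.** Appell polynomials and their diagram formula are classical [7]. Bounds of the kind in Lemma 4.1 also occur in work on the Kannan–Lovász–Simonovits (KLS) problem [1, 3]. Our lower bound follows Pinsker's scheme [17, 19], with Jensen's inequality for the random design as in [11, 16].

### 1.2 Notations

The letters $C,c$ denote positive constants that may change from line to line. They depend only on the fixed quantities in the assumptions, never on $d,n,r,t$ or $\epsilon$. We write $\|\cdot\|_q$ for the $L^q(\rho)$ norm, $\|\cdot\|$ for the operator norm, and $\preceq$ for the order on quadratic forms. Tensors carry the Euclidean norm $|\cdot|$. The notation $a\sim b$ means $a/b\to1$.

## 2 Problem setting

We observe $n$ independent copies of $(x,y)$, where $x$ has a known law $\rho$ on $\mathbb R^d$ and
$$
y=f_\star(x)+\xi,\qquad \mathbb E[\xi\mid x]=0,\qquad \mathbb E[\xi^2\mid x]\le\sigma^2 .
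$$

### 2.1 Designs

Write $x=\Sigma^{1/2}z$, where $\mathbb Ez=0$, $\mathbb Ezz^\top=I$ and $\operatorname{tr}\Sigma=1$. Choose coordinates so that $\Sigma=\operatorname{diag}(\omega_i)$ with $\omega_1\ge\dots\ge\omega_d>0$. We regard all functions as functions of $z$, and differentiate in $z$.

**Assumption 1.** There is a constant $\psi$ such that $\operatorname{Var}g(z)\le\psi\,\mathbb E|\nabla g(z)|^2$ for all $C^1$ functions $g$.

**Assumption 2.** For all $k$ and $q<\infty$, polynomials of degree at most $k$ satisfy $\|g\|_q\le C_{k,q}\|g\|_2$.

Both assumptions hold with universal constants for every isotropic log-concave $z$. The first is the KLS theorem, proved in 2026 (see [1, 3]), and the second is in [4]. Thus the uniform law on any centered convex body is allowed. So is the sphere (see [2] for Assumption 2). Assumption 2 is used only for the risk bounds.

### 2.2 Kernels

Let $\mathcal P$ be the space of polynomials of degree at most $L$, with the inner product that makes the monomials $z^\nu/\sqrt{\nu!}$ orthonormal. Its norm is
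$$
|g|^2=\sum_k|g_k|^2,\qquad g_k=\nabla^kg(0)/\sqrt{k!}.
$$
A positive semidefinite kernel of degree at most $L$ in each variable can be written
$$
K_0(z,z')=\sum_{\nu,\nu'}\Theta_{\nu\nu'}\frac{z^\nu z'^{\nu'}}{\sqrt{\nu!\,\nu'!}},
$$
where $\Theta\succeq0$ acts on $\mathcal P$. We call $\Theta$ the *Taylor operator*. The RKHS $\mathcal H_0$ of $K_0$ is the range of $\Theta$, with norm $\|g\|_0=|\Theta^{-1/2}g|$.

**Definition 2.1.** For $r\ge1$, the kernel $K_0$ is *$r$-wide* if $C_0^{-1}\le K_0(0,0)\le C_0$, the space $\mathcal H_0$ is closed under differentiation, and for all $g,g^{(1)},\dots,g^{(d)}\in\mathcal H_0$,
$$
\sum_i\|\partial_ig\|_0^2\le\frac{C_0}{r}\|g\|_0^2,\qquad \Big\|\sum_i\partial_ig^{(i)}\Big\|_0^2\le C_0\sum_i\|g^{(i)}\|_0^2.\tag{2}
$$

Fix an integer $Q\ge1$. We will describe the spectrum down to the scale $r^{-Q}$.

**Assumption 3.** The kernel $K$ is continuous and positive semidefinite, $\mathbb EK(x,x)^2\le C_0$, and one of the following holds.

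(a) $K(x,x')=F(|x|^2,|x'|^2,\langle x,x'\rangle)$ for a fixed $F$ that is smooth near $(1,1,0)$. With $L=2Q+1$, the numbers $b_k=\partial_3^kF(1,1,0)$ are positive for $k\le L$. In this case we set $r=1/\omega_1$ and $K_0=\sum_{k\le L}b_k\langle x,x'\rangle^k/k!$.

(b) There is an $r$-wide $K_0$ of fixed degree $L$ with $\|K-K_0\|_{L^2(\rho\otimes\rho)}\le C_0r^{-Q-1}$.

Let $h_1\ge h_2\ge\cdots$ be the positive eigenvalues of $\Theta$, and put $N(t)=\#\{j:h_j>t\}$.

Case (a) contains the Gaussian, Laplace and Matérn kernels, and ReLU neural tangent kernels with at least two hidden layers. Here $\Theta$ is diagonal, with entries $h_\nu=b_{|\nu|}\omega^\nu$. If $g$ has coordinates $c_\nu$, then
$$
\|\partial_ig\|_0^2\le C\omega_i\sum_\nu\nu_ic_\nu^2/h_\nu .
$$
Summing over $i$ gives the first bound in (2), and Cauchy–Schwarz with $\sum_i\omega_i=1$ gives the second. So $K_0$ is $r$-wide.

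The conditions (2) pass to convex combinations, since the squared RKHS norm of $\sum_jp_jK_j$ is the infimum of $\sum_j\|g^{(j)}\|_{K_j}^2/p_j$ over decompositions $g=\sum_jg^{(j)}$. Hence case (b) contains the convolutional kernels $\sum_jp_j\Phi(z^\top\Sigma_jz')$ with $\Sigma_j\succeq0$, $\operatorname{tr}\Sigma_j=1$ and $\|\Sigma_j\|\le1/r$, when each summand is as in (a) with common constants. The $\Sigma_j$ need not commute.

### 2.3 The interpolation space

Let $T$ be the integral operator of $K$ on $L^2(\rho)$. Write $(\lambda_j,\phi_j)$ for its positive eigenpairs in decreasing order, and $N_T(t)=\#\{j:\lambda_j>t\}$. For $s,R>0$ define
$$
\mathcal F=\Big\{\sum_j\theta_j\phi_j:\ \sum_j\lambda_j^{-s}\theta_j^2\le R\Big\},\qquad 
\mathcal M=\inf_{\hat f}\ \sup\ \mathbb E\|\hat f-f_\star\|_2^2 .
$$
As in [11], the supremum is over $f_\star\in\mathcal F$ and over the admissible noise laws.

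## 3 Main results

Let $\mathsf H:\mathcal P\to L^2(\rho)$, $\mathsf Hg=e^{-\Delta/2}g$, be the map that replaces each monomial by the corresponding Hermite polynomial. Put $\varphi_t(v)=v/(v+t)$.

**Theorem 3.1 (Mercer spectrum).** *Under Assumptions 1 and 3 there is a constant $C$ with the following property. Let $0<\epsilon<1$, $r\ge C\epsilon^{-2}$ and $t\ge r^{-Q}$, and set*
$$
N^\partial=C\epsilon^{-2}N(\epsilon^3rt/C).
$$

*(i) The eigenvalues satisfy*
$$
N((1+\epsilon)t)-N^\partial\le N_T(t)\le N((1-\epsilon)t)+N^\partial .
$$

*(ii) The span of the eigenvectors of $\Theta$ with eigenvalue above $\epsilon t$ contains a subspace of codimension at most $N^\partial$ on which*
$$
\big|\|\mathsf Hg\|_2-|g|\big|\le\epsilon|g|,\qquad \|\varphi_t(T)\mathsf Hg-\mathsf H\varphi_t(\Theta)g\|_2\le\epsilon|g| .
$$

*(iii) If $z$ is Gaussian, and $K$ is an inner product kernel or satisfies (b), there are no exceptions:*
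$$
\|\varphi_t(T)-\mathsf H\varphi_t(\Theta)\mathsf H^*\|\le Cr^{-1/2}.
$$

By (iii), for Gaussian data every target has asymptotically the same spectral distribution in the Mercer and Hermite bases, as measured by the resolvent at any scale $t\ge r^{-Q}$. This is a statement of the kind conjectured in [18].

**Theorem 3.2 (Pinsker bound).** *Consider a sequence of problems satisfying Assumptions 1–3 with fixed constants. Suppose $r\to\infty$, $r^{1/\Gamma}\le n\le r^\Gamma$ for a fixed $\Gamma$, and $Q\ge\Gamma+\Gamma/s$. Then:*

*(i) $\mathcal M\asymp\mathcal D(h)$.*

*(ii) $\mathcal M\sim\mathcal D(h)$, provided that*
$$
N\big(c\,r\,\mathcal D(h)^{1/s}\big)=o\big(n\mathcal D(h)\big)\quad\text{for every fixed }c>0.\tag{3}
$$

Both $\mathcal D(h)$ and condition (3) depend on the design only through its covariance. In the rest of this section, $K$ is as in Assumption 3(a), the hypotheses of Theorem 3.2 hold, $n\sim\alpha d^\gamma$, and $p=\lfloor\gamma/(s+1)\rfloor$.

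**Universality of the Pinsker constant.** Suppose that the numbers $d\omega_i$ are bounded away from zero and that their empirical law converges to that of a bounded variable $V$. Suppose also that $d\omega_1\to v_+=\operatorname{ess\,sup}V$. Let $V_k$ be a product of $k$ independent copies of $V$.

**Corollary 3.3.** *(i) If $\gamma=p(s+1)$, then*
$$
\mathcal M\sim d^{-ps}\inf_{\tau>0}\Big\{R\tau^s+\frac{\sigma^2}{\alpha p!}\,\mathbb E\Big(1-\Big(\frac{\tau}{b_pV_p}\Big)^{s/2}\Big)_+^2\Big\}.
$$
*(ii) If $p(s+1)<\gamma<p(s+1)+s$, then $\mathcal M\sim\dfrac{\sigma^2}{\alpha p!}d^{p-\gamma}$.*

*(iii) If $p(s+1)+s<\gamma<(p+1)(s+1)$, then $\mathcal M\sim R\,(b_{p+1}v_+^{p+1})^s\,d^{-(p+1)s}$.*

For $V\equiv1$ these are exactly the spherical constants of [11], whose Taylor coefficients are $a_k=b_k/k!$. They therefore hold on every isotropic convex body.

**Power-law covariance.** Here the plateaus of [11] disappear, and Pinsker's classical constant takes their place.

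**Corollary 3.4.** *Let $\omega_i\propto i^{-\beta}$ with $0<\beta<1$, so that $r\sim d^{1-\beta}/(1-\beta)$.*

*(i) If $p(s+1)<\gamma<p(s+1)+s(1-\beta)$, then $\mathcal M\sim\dfrac{\sigma^2}{\alpha p!}d^{p-\gamma}$.*

*(ii) If $p(s+1)+s(1-\beta)<\gamma<(p+1)(s+1)$, put $k=p+1$, $m=s\beta/2$ and*
$$
\vartheta=\frac{k(s+1)-\gamma}{1+s\beta},\qquad A_d=\frac{(b_kr^{-k})^{1/\beta}(\vartheta\log d)^{k-1}}{k!\,(k-1)!}.
$$
*Then*
$$
\mathcal M\sim\big(R(2m+1)\big)^{\frac1{2m+1}}\Big(\frac{m\sigma^2A_d}{(m+1)n}\Big)^{\frac{2m}{2m+1}}.
$$

**Sharpness.** Corollary 3.3 omits one exponent in each period, and this cannot be avoided.

**Proposition 3.5.** *Let $z$ have independent Laplace coordinates, let $\Sigma=I/d$, and let $K$ be an inner product kernel. If $\gamma=p(s+1)+s$ with $p\ge1$, then*
$$
\liminf d^{(p+1)s}\mathcal M>Rb_{p+1}^s+\frac{\sigma^2}{\alpha p!}=\lim d^{(p+1)s}\mathcal D(h).
$$

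The right side is the spherical constant. So condition (3) cannot be dropped. The same example shows that, for fixed $\epsilon$, the order of $N^\partial$ cannot be improved. The last three results are proved in Appendix C.

## 4 Calculation of the Mercer spectrum

Let $\kappa_m$ be the cumulant tensors of $z$, and let $\Lambda(\zeta)=\sum_{m\ge2}\langle\kappa_m,\zeta^{\otimes m}\rangle/m!$. Define the Appell map $\mathsf A:\mathcal P\to L^2(\rho)$ by
$$
\mathsf Ag=e^{-\Lambda(\nabla)}g .
$$
The exponential is a finite sum on $\mathcal P$. The map commutes with derivatives and satisfies $\mathbb E\,\mathsf Ag=g(0)$. For Gaussian $z$ it equals $\mathsf H$ and is an isometry.

The next three lemmas are proved in Appendix A. The first two need only Assumption 1.

**Lemma 4.1.** *(a) $\|\mathsf Ag\|_q\le C_q|g|$ for all $g\in\mathcal P$ and $q<\infty$.*

*(b) For $1\le m,m'\le L+1$, the tensor $\kappa_{m+m'}$, viewed as an operator $\kappa^{m',m}:(\mathbb R^d)^{\otimes m}\to(\mathbb R^d)^{\otimes m'}$, has norm at most $C$.*

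**Lemma 4.2.** *Let $\mathcal W\subset\mathcal P$ be any subspace and let $\epsilon>0$. There is a subspace of $\mathcal P$, of codimension at most $C\epsilon^{-2}\dim\mathcal W$, on which*
$$
\big|\|\mathsf Ag\|_2^2-|g|^2\big|\le\epsilon|g|^2+C|g|\Big(\sum_i\operatorname{dist}(\partial_ig,\mathcal W)^2\Big)^{1/2}.
$$

**Lemma 4.3.** *Let $S=\mathsf A\Theta\mathsf A^*$, $0<\epsilon\le1/4$ and $r\ge C\epsilon^{-2}$.*

*(a) There is a polynomial kernel $K_1$, of degree at most $2L$ in each variable, with $\|K-K_1\|_{L^2(\rho\otimes\rho)}\le Cr^{-Q-1}$.*

*(b) There are maps $B_a:\mathcal P\to L^2(\rho)$ of norm at most $Cr^{-1/2}$ such that*
$$
\pm(T-S)\preceq2\epsilon S+W+Cr^{-Q-1},\qquad W=C\epsilon^{-1}\sum_{a=1}^LB_a\Theta B_a^* .
$$
*For inner product kernels, and under Assumption 3(b), one may take $W=0$.*

*(c) On $\mathcal H_0$ we have $\mathsf H-\mathsf A=\mathsf AJ$, where $J$ maps $\mathcal H_0$ to itself and $\|Jg\|_0\le Cr^{-1/2}\|g\|_0$.*

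*(d) $h_1\asymp\lambda_1\asymp1$ and $h_2\le C/r$. If $\Pi$ is the projection orthogonal to the constants, then $\|\Pi T\Pi\|\le C/r$.*

**Proof of Theorem 3.1.** We may take $\epsilon$ below a small constant and prove the bounds with $C\epsilon$ in place of $\epsilon$. Rescaling $\epsilon$ then gives the statement.

Write $\varphi=\varphi_t$. Let $\mathcal E$ and $\mathcal W$ be the spectral subspaces of $\Theta$ for eigenvalues above $\epsilon t$ and above $\epsilon^3rt$, respectively. A subscript $\mathcal E$ denotes restriction to $\mathcal E$. Write $X\approx Y$ if $X-Y$ is the sum of an operator of norm at most $C\epsilon$ and an operator of rank at most $C\epsilon^{-2}\dim\mathcal W$. We will use
$$
\|g\|_0^2\le\frac{|g|^2}{\epsilon t}\quad(g\in\mathcal E),\qquad \operatorname{dist}(g,\mathcal W)^2\le\epsilon^3rt\,\|g\|_0^2\quad(g\in\mathcal H_0).\tag{4}
$$

*Step 1: the Appell and Hermite maps are nearly isometric.* For $g\in\mathcal E$, (2) and (4) give
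$$
\sum_i\operatorname{dist}(\partial_ig,\mathcal W)^2\le C\epsilon^2|g|^2 .
$$
By Lemma 4.2, the Gram operator $G=\mathsf A_{\mathcal E}^*\mathsf A_{\mathcal E}$ has at most $C\epsilon^{-2}\dim\mathcal W$ eigenvalues outside $[1-C\epsilon,1+C\epsilon]$.

Write $\mathsf A_{\mathcal E}=UG^{1/2}$ with $U$ an isometry. This is possible even if $G$ is singular, because Assumption 1 excludes finitely supported laws, so $L^2(\rho)$ has infinite dimension. Then $\mathsf A_{\mathcal E}\approx U$.

Lemma 4.3(c) and (4) also give $\operatorname{dist}(Jg,\mathcal W)\le C\epsilon|g|$ for $g\in\mathcal E$. Splitting $Jg$ along $\mathcal W$ and its complement, and using $\|\mathsf A\|\le C$, we get
$$
\mathsf H_{\mathcal E}\approx\mathsf A_{\mathcal E}\approx U.\tag{5}
$$

*Step 2: truncation.* Put $S'=\mathsf A_{\mathcal E}\Theta_{\mathcal E}\mathsf A_{\mathcal E}^*$. Then $0\preceq S-S'\preceq C\epsilon t$. Splitting $\Theta$ along $\mathcal W$ gives $W\preceq W'+C\epsilon t$, where $W'\succeq0$ has rank at most $L\dim\mathcal W$. Since $Cr^{-Q-1}\le\epsilon t$, Lemma 4.3(b) yields
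$$
\pm(T-S')\preceq C\epsilon(S'+t)+W'.
$$
Hence $X=(S'+t)^{-1/2}(T-S')(S'+t)^{-1/2}$ has at most $2L\dim\mathcal W$ eigenvalues outside $[-C\epsilon,C\epsilon]$. Therefore
$$
\varphi(T)-\varphi(S')=t\,(S'+t)^{-1/2}\big[I-(I+X)^{-1}\big](S'+t)^{-1/2}\approx0.\tag{6}
$$

*Step 3: diagonalization.* By the push-through identity,
$$
\varphi(S')=UG^{1/2}\big(G+t\Theta_{\mathcal E}^{-1}\big)^{-1}G^{1/2}U^* .
$$
Let $\bar G$ be $G$ with its outlying eigenvalues replaced by one. Replacing $G$ by $\bar G$ in all three places is a perturbation of rank at most $3\operatorname{rank}(G-\bar G)$. Replacing $\bar G$ by $I$ is then a perturbation of norm at most $C\epsilon$. With (6), this gives
$$
\varphi(T)\approx U\varphi(\Theta_{\mathcal E})U^*.\tag{7}
$$

Part (i) follows by applying Weyl's inequalities to (7) and counting the eigenvalues above $\varphi(t)=1/2$.

By (5) and (7), both $\mathsf H_{\mathcal E}-U$ and $\varphi(T)\mathsf H_{\mathcal E}-\mathsf H_{\mathcal E}\varphi(\Theta_{\mathcal E})$ are $\approx0$. Restricting to the kernels of their finite-rank parts proves (ii).

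In (iii), $\mathsf A=\mathsf H$ is an isometry and $W=0$. Lemma 4.3(b) with $\epsilon=Cr^{-1/2}$ gives $\pm(T-S)\preceq Cr^{-1/2}(S+t)$. Apply the identity in (6) with $S$ in place of $S'$, and note that $\varphi(S)=\mathsf H\varphi(\Theta)\mathsf H^*$. ∎

## 5 The matching upper bound

**Proposition 5.1.** *Under the hypotheses of Theorem 3.2, $\mathcal M\le(1+o(1))\mathcal D(\lambda)$.*

On a general domain there is no addition formula, and $f_\star$ may be unbounded. We therefore center the responses and discard points of large leverage.

**Proof.** Write $D=\mathcal D(\lambda)$. Since $\lambda_1\asymp1$, we have $D\ge c/n$.

Lemma 4.3(d) gives $\lambda_2\le C/r$ and $\lambda_1\|\Pi\phi_1\|_2^2\le C/r$. Hence, uniformly over $\mathcal F$,
$$
\operatorname{Var}f_\star\le Cr^{-\min(s,1)}.
$$
Let $\bar y$ be the mean of the first $n_0=\lceil\sqrt n\,\rceil$ responses, and put $\delta=\frac12\min\{s,1,1/(2\Gamma)\}$. Then
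$$
\mathbb E\|f_\star-\bar y\|_2^2\le Cr^{-2\delta}.\tag{8}
$$

Fix $\eta>0$. Let $t$ be the larger of $(\eta D/R)^{1/s}$ and the minimizer in (1). Put $\ell_j=(1-(t/\lambda_j)^{s/2})_+$, so that
$$
Rt^s+\frac{\sigma^2}{n}\sum_j\ell_j^2\le(1+\eta)D .
$$

Let $\mathcal U$ be the span of the $\phi_j$ with $\lambda_j>t$, and let $T_1$ be the operator with kernel $K_1$. For $v\in\mathcal U$ define the polynomial $\tilde v=T_1T^{-1}v$. Lemma 4.3(a) and the choice of $Q$ give
$$
\|\tilde v-v\|_2\le Cr^{-Q-1}t^{-1}\|v\|_2=o(1/n)\|v\|_2 .
$$
Set $\mathcal L=\sum_j\ell_j^2\tilde\phi_j^2$ and $\Omega=\{\mathcal L\le r^\delta\,\mathbb E\mathcal L\}$. Then $\mathbb E\mathcal L=(1+o(1))\sum_j\ell_j^2$. By Assumption 2 and Minkowski's inequality, $\rho(\Omega^c)\le C_qr^{-\delta q}$ for every $q$. Taking $q$ large, we obtain
$$
\|v-\tilde v1_\Omega\|_2\le\|v-\tilde v\|_2+\|\tilde v\|_4\,\rho(\Omega^c)^{1/4}=o(1/n)\|v\|_2\qquad(v\in\mathcal U).\tag{9}
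$$

Define $\hat f=\sum_{\lambda_j>t}\hat\theta_j\phi_j$, where
$$
\hat\theta_j=\ell_j\Big[\bar y\,\mathbb E\phi_j+\frac1{n-n_0}\sum_{i>n_0}(y_i-\bar y)\,\tilde\phi_j(x_i)1_\Omega(x_i)\Big].
$$
Conditionally on $\bar y$, the mean of $\hat\theta_j$ is $\ell_j\theta_j-\ell_j\langle f_\star-\bar y,\ \phi_j-\tilde\phi_j1_\Omega\rangle$. Since $\sum_j(1-\ell_j)^2\theta_j^2\le Rt^s$, (9) bounds the norm of the conditional bias by
$$
\sqrt{Rt^s}+o(1/n)\|f_\star-\bar y\|_2 .
$$
The total conditional variance is at most
$$
\frac{\mathbb E\mathcal L}{n-n_0}\big(\sigma^2+r^\delta\|f_\star-\bar y\|_2^2\big).
$$
Averaging over $\bar y$ and using (8), the risk is at most $(1+o(1))(1+\eta)D$, uniformly over the model. Let $\eta\to0$. ∎

## 6 Equality of the Pinsker bounds for the Mercer and Taylor spectra

The lower bound is proved in Appendix B.

**Proposition 6.1.** *Under the hypotheses of Theorem 3.2, $\mathcal M\ge(1-o(1))\sigma^2/n$. If $n\mathcal D(\lambda)\to\infty$, then $\mathcal M\ge(1-o(1))\mathcal D(\lambda)$.*

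It remains to compare $\mathcal D(\lambda)$ with $\mathcal D(h)$. Put $\chi(v)=(1-v^{-s/2})_+^2$. Then $d\chi$ is a probability measure on $(1,\infty)$. For a sequence $\mu$ with counting function $N_\mu$,
$$
\sum_j\chi(\mu_j/t)=\int_1^\infty N_\mu(tv)\,d\chi(v).\tag{10}
$$
Suppose that $N_\mu(t)\le A\,N_{\mu'}(t/a)+E$ for all $t\ge t_0$, where $A,a\ge1$. Evaluating the objective for $\mu$ at $\max(at,t_0)$ and using (10), we get
$$
\mathcal D(\mu)\le\max(A,a^s)\,\mathcal D(\mu')+Rt_0^s+\sigma^2E/n.\tag{11}
$$

**Proof of Theorem 3.2.** Fix a small $\eta>0$ and put $t_0=(\eta\mathcal D(h)/R)^{1/s}$. Since $\mathcal D(h)\ge c/n$, eventually $t_0\ge2r^{-Q}$.

(i) Apply Theorem 3.1(i) with $\epsilon=1/2$. For large $r$ and $t\ge r^{-Q}$, it gives $N_T(t)\le CN(t/2)$.

For the reverse bound, let $u_j=2t(r/2C)^j$. The same theorem, applied at $u_j/2\ge t$, gives
$$
N(u_j)\le N_T(t)+CN(u_{j+1}).
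$$
Since $h_1\le C$, we have $N(u_{Q+1})=0$ for large $r$. Iterating yields $N(2t)\le CN_T(t)$.

By (11) in both directions, $\mathcal D(\lambda)\asymp\mathcal D(h)$. Passing to subsequences, we may assume that $n\mathcal D(\lambda)$ either diverges or stays bounded. Propositions 5.1 and 6.1 give (i) in both cases.

(ii) Fix $\epsilon$. By (3), the error $N^\partial$ is $o(n\mathcal D(h))$ uniformly for $t\ge t_0/2$. Apply Theorem 3.1(i) and (11) in both directions with $A=1$, and then let $\epsilon,\eta\to0$. This gives $\mathcal D(\lambda)\sim\mathcal D(h)$. If $n\mathcal D(h)\to\infty$, the two propositions finish the proof.

If $n\mathcal D(h)$ stays bounded, then (3) forces $N(cr\mathcal D(h)^{1/s})=0$ eventually, for every $c$. Thus $r\mathcal D(h)^{1/s}\to\infty$, and so $h_2^s=o(\mathcal D(h))$. Letting $t\downarrow h_2$ in (1) gives $\mathcal D(h)\le(1+o(1))\sigma^2/n$. The first bound of Proposition 6.1 now applies. ∎

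## 7 Discussion

The staircase spectrum behind the plateaus of [11] comes from a flat covariance and a Poincaré inequality. It needs neither rotational symmetry nor independence. Some hypothesis beyond isotropy is necessary: the uniform law on $\{\pm e_1,\dots,\pm e_d\}$ is isotropic up to scale but has at most $2d$ nonzero eigenvalues.

Theorem 3.1 supplies spectral information that risk formulas such as those of [12, 13] require. Those formulas have further hypotheses, which we have not verified here. For non-Gaussian designs, a particular target such as $z_1^2-1$ may also lie in the exceptional directions.

Our results need a diverging effective dimension and polynomial sample sizes, so they do not cover power laws with $\beta>1$. As in [11], the estimator uses the design law and the parameters of the class. We leave open whether the same constant can be attained when $\rho$ is unknown.

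## Appendix A. Proofs of the lemmas in Section 4

### A.1 Proof of Lemma 4.1

(a) A Poincaré inequality implies that all moments are finite. Let $P$ be a vector-valued polynomial with mean zero. Applying Assumption 1 to each coordinate gives $\|P\|_2^2\le\psi\|\nabla P\|_2^2$. Applying it to $|P|^m$ with $m\ge2$, and using Hölder's inequality, gives
$$
\|P\|_{2m}^{2m}\le\|P\|_m^{2m}+\psi m^2\|P\|_{2m}^{2m-2}\|\nabla P\|_{2m}^2 .
$$
Hence $\|P\|_{2m}^2\le\|P\|_m^2+\psi m^2\|\nabla P\|_{2m}^2$. By induction, $\|P\|_q\le C_q\|\nabla P\|_q$ whenever $q$ is a power of two.

Since $\mathbb E\nabla^k\mathsf Ag=\nabla^kg(0)$, it follows that
$$
\|\nabla^k\mathsf Ag\|_q\le|\nabla^kg(0)|+C_q\|\nabla^{k+1}\mathsf Ag\|_q .
$$
Downward induction on $k$ proves (a), for any fixed degree.

(b) Define the Appell tensors $A_k(z)$ by
$$
e^{\langle\zeta,z\rangle-\Lambda(\zeta)}=\sum_k\langle A_k(z),\zeta^{\otimes k}\rangle/k!,
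$$
so that $\mathsf Ag=\sum_k\langle g_k,A_k\rangle/\sqrt{k!}$. The expected product of two such generating series is $\exp\{\Lambda(\zeta+\zeta')-\Lambda(\zeta)-\Lambda(\zeta')\}$. Comparing coefficients gives the diagram formula
$$
\mathbb E[A_{k'}\otimes A_k]=\sum_\pi\kappa_\pi.\tag{12}
$$
Here $\pi$ ranges over the partitions of the $k'+k$ tensor slots in which every block meets both groups of slots. The tensor $\kappa_\pi$ is the product of the cumulants of the blocks.

By (a), the left side of (12) has bounded norm as an operator from $k$-tensors to $k'$-tensors. The one-block partition contributes $\kappa^{k',k}$. Every other term is, up to a permutation of slots, a tensor product of operators $\kappa^{m',m}$ with $m,m'\ge1$ and $m+m'<k+k'$. Induction on $k+k'$ proves (b). ∎

### A.2 Proof of Lemma 4.2

By (12),
$$
\|\mathsf Ag\|_2^2=\sum_{k,k'}(k!\,k'!)^{-1/2}\sum_\pi\langle\kappa_\pi,\ g_{k'}\otimes g_k\rangle .
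$$
Since $\kappa_2=I$, the partitions into pairs contribute exactly $|g|^2$.

Each of the boundedly many remaining partitions has a block with $m\ge2$ slots in one group and $m'\ge1$ slots in the other. By symmetry, suppose that the $m$ slots belong to $g_k$. Contract this block first, and bound the other blocks by Lemma 4.1(b). This gives
$$
|\langle\kappa_\pi,\ g_{k'}\otimes g_k\rangle|\le C|g|\,\big|(\kappa^{m',m}\otimes I)g_k\big|.\tag{13}
$$

Define a linear map $Z$ on $\mathbb R^d\otimes\mathcal P$ by
$$
Z(e_i\otimes f)=(\kappa^{m',m}\otimes I)(e_i\otimes f_{k-1}).
$$
Then $\|Z\|\le C$. Write $\nabla g=\sum_ie_i\otimes\partial_ig$, so that $|\nabla g|^2\le L|g|^2$. Since $g_k=k^{-1/2}\sum_ie_i\otimes(\partial_ig)_{k-1}$, we have
$$
(\kappa^{m',m}\otimes I)g_k=k^{-1/2}Z\nabla g .
$$

Summing over $i$ moves one slot of the cumulant from the input to the output:
$$
\sum_i|Z(e_i\otimes f)|^2=\big|(\kappa^{m'+1,m-1}\otimes I)f_{k-1}\big|^2\le C|f|^2.\tag{14}
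$$
The last bound is Lemma 4.1(b), which applies because $m-1\ge1$.

Let $P_{\mathcal W}$ be the projection onto $\mathcal W$. Summing (14) over an orthonormal basis of $\mathcal W$ shows that $Z(I\otimes P_{\mathcal W})\nabla$ has squared Hilbert–Schmidt norm at most $C\dim\mathcal W$. It therefore has norm at most $\epsilon$ on a subspace of codimension at most $C\epsilon^{-2}\dim\mathcal W$. On that subspace,
$$
|Z\nabla g|\le\epsilon|g|+C\Big(\sum_i\operatorname{dist}(\partial_ig,\mathcal W)^2\Big)^{1/2}.
$$
Intersect these subspaces over all $(k,m,m')$, use (13), and rescale $\epsilon$. ∎

### A.3 Proof of Lemma 4.3

(a) Under Assumption 3(b), take $K_1=K_0$.

Under Assumption 3(a), put $u=|x|^2-1$, $u'=|x'|^2-1$ and $w=\langle x,x'\rangle$. Since $u=\mathsf A(z^\top\Sigma z)$ and $\operatorname{tr}\Sigma^2\le1/r$, Lemma 4.1(a) gives $\|u\|_q\le C_qr^{-1/2}$.

Conditionally on $z'$, the same lemma bounds the $L^q$ norm of $w$ by $C_q|\Sigma z'|$. Minkowski's inequality gives $\big\||\Sigma z'|\big\|_q^2\le C_q\operatorname{tr}\Sigma^2$. Thus $Y=|u|+|u'|+|w|$ satisfies $\|Y\|_q\le C_qr^{-1/2}$ for every $q$.

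Let
$$
K_1=\sum_{a+a'+k\le L}c_{aa'k}\,u^au'^{a'}w^k
$$
be the Taylor polynomial of $F$ at $(1,1,0)$. On $\{Y\le c\}$ we have $|K-K_1|\le CY^{L+1}$, which has $L^2$ norm at most $Cr^{-Q-1}$. The event $\{Y>c\}$ has probability smaller than any power of $1/r$. Moreover $K_1$ and $K$ are bounded in $L^4(\rho\otimes\rho)$, the latter because $K(x,x')^4\le K(x,x)^2K(x',x')^2$. Hölder's inequality proves (a).

(c) For $m\ge2$, write
$$
\langle\kappa_m,\nabla^m\rangle g=\sum_i\partial_ig^{(i)},\qquad (g^{(i)})_i=\kappa^{1,m-1}\nabla^{m-1}g .
$$
By Lemma 4.1(b) and both inequalities in (2), this operator maps $\mathcal H_0$ to itself with norm at most $Cr^{-(m-1)/2}$. Hence $J_0=e^{\Lambda(\nabla)}$ and $e^{\Lambda(\nabla)-\Delta/2}$ are both within $Cr^{-1/2}$ of the identity on $\mathcal H_0$. Take $J=e^{\Lambda(\nabla)-\Delta/2}-I$.

(b) The inclusion $\iota:\mathcal P\to L^2(\rho)$ equals $\mathsf AJ_0$. By the proof of (c),
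$$
\pm(J_0\Theta J_0^*-\Theta)\preceq Cr^{-1/2}\Theta .
$$
So the operator $T_0=\iota\Theta\iota^*$, whose kernel is $K_0$, satisfies $\pm(T_0-S)\preceq Cr^{-1/2}S$. When $K_1=K_0$, this and (a) prove (b) with $W=0$.

Otherwise, for $f\in L^2(\rho)$ put $v_{ak}=\mathbb E[fu^ax^{\otimes k}]$. The operator $T_1$ with kernel $K_1$ satisfies
$$
\langle f,T_1f\rangle=\sum c_{aa'k}\langle v_{ak},v_{a'k}\rangle,\qquad 
\langle f,(u^a\iota)\Theta(u^a\iota)^*f\rangle=\sum_k\frac{b_k}{k!}|v_{ak}|^2 .
$$
The terms with $a=a'=0$ in the first sum give $\langle f,T_0f\rangle$. All $b_k$ are positive, so Young's inequality gives
$$
\pm(T_1-T_0)\preceq\epsilon T_0+C\epsilon^{-1}\sum_{a=1}^L(u^a\iota)\Theta(u^a\iota)^* .
$$
Since $J_0\Theta J_0^*\preceq2\Theta$, we may replace $u^a\iota$ by $B_a=u^a\mathsf A$ at the cost of a factor two. Finally,
$$
\|B_ag\|_2\le\|u^a\|_4\|\mathsf Ag\|_4\le Cr^{-1/2}|g| .
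$$
Together with (a), this proves (b).

(d) The reproducing property at $0$ and (2) give $|\nabla^kg(0)|^2\le Cr^{-k}\|g\|_0^2$. Hence
$$
|g|^2\le C\|g\|_0^2,\qquad |g-g(0)|^2\le C\|g\|_0^2/r .
$$
So $h_1\le C$ and $h_2\le C/r$. Also $h_1\ge\Theta_{00}=K_0(0,0)$.

Since $\Pi\mathsf Ag=\mathsf A(g-g(0))$, we get $\|\Pi S\Pi\|\le C/r$. Moreover $\|S\|\le C$ and $\langle1,S1\rangle=K_0(0,0)$. Part (b) with $\epsilon=1/4$, for which $\|W\|\le C/r$, transfers these bounds to $T$. ∎

## Appendix B. Proof of the lower bound

Write $v=\sigma^2/n$ and $G_v(\tau)=\tau v/(\tau+v)$, and fix $\eta\in(0,1)$.

**Claim.** Let $\tau_j\ge0$ be finitely supported, with $\sum_j\tau_j\lambda_j^{-s}\le(1-\eta)R$ and $\max_j\tau_j\lambda_j^{-s}\to0$. Put $\bar\tau=\sum_j\tau_j$. Then
$$
\mathcal M\ge\sum_jG_v(\tau_j)-o(\bar\tau).\tag{15}
$$

*Proof.* Take Gaussian noise and independent priors $\theta_j\sim\mathcal N(0,\tau_j)$. On the coordinates with $\tau_j>0$, the posterior covariance is
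$$
\Big(\operatorname{diag}(\tau)^{-1}+\sigma^{-2}\sum_i\phi(x_i)\phi(x_i)^\top\Big)^{-1}.
$$
The trace of the inverse is convex, and $\mathbb E\phi\phi^\top=I$. So the Bayes risk is at least $\sum_jG_v(\tau_j)$.

By Chebyshev's inequality, the prior probability $\pi_n$ of leaving the ellipsoid tends to zero. Choose $M_n\to\infty$ with $M_n\pi_n\to0$. Let $\mathcal K$ be the part of the ellipsoid, in the chosen coordinates, where $|\theta|^2\le M_n\bar\tau$. Since $\mathbb E|\theta|^4\le3\bar\tau^2$,
$$
\pi_n':=\mathbb P(\theta\notin\mathcal K)\le\pi_n+3/M_n^2 .
$$
The set $\mathcal K$ is closed and convex, so projecting an estimator onto it does not increase the loss on $\mathcal K$. For the projected estimator,
$$
\mathbb E\big[|\hat\theta-\theta|^21_{\theta\notin\mathcal K}\big]\le2M_n\bar\tau\pi_n'+2\bar\tau\sqrt{3\pi_n'}=o(\bar\tau).
$$
Its maximal risk on $\mathcal K$ is at least the Bayes risk minus this quantity. ∎

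**Proof of Proposition 6.1.** Take $\tau_1=v/\eta$ and $\tau_j=0$ for $j\ge2$. Since $\lambda_1\asymp1$, (15) applies. Letting $\eta\to0$ gives the first assertion.

Now let $D=\mathcal D(\lambda)$, with $nD\to\infty$. Let $t$ be the minimizer in (1), and put
$$
\tau_j^*=v\big((\lambda_j/t)^{s/2}-1\big)_+ .
$$
The first-order condition at $t$ reads $\sum_j\tau_j^*\lambda_j^{-s}=R$. Substituting it in (1) gives $D=\sum_jG_v(\tau_j^*)$. Set
$$
\tau_j=(1-\eta)\min(\tau_j^*,\,v/\eta)\,1\{\lambda_j^s\ge\eta D\}.
$$
Then $\max_j\tau_j\lambda_j^{-s}\le v/(\eta^2D)\to0$ and $\bar\tau\le(1+1/\eta)D$.

The discarded coordinates contribute at most $\eta D\sum_j\tau_j^*\lambda_j^{-s}=\eta RD$ to $\sum_jG_v(\tau_j^*)$. On the other coordinates, $G_v(\tau_j)\ge\frac{1-\eta}{1+\eta}G_v(\tau_j^*)$. Hence (15) gives
$$
\mathcal M\ge\frac{1-\eta}{1+\eta}(1-\eta R)D-o(D).
$$
Let $\eta\to0$. ∎

## Appendix C. Calculation of the constants

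Let $\mathcal J(t)$ be the objective in (1) for the sequence $h$. Its first term is continuous and increasing, and its second term is decreasing. Consequently, pointwise convergence of $t_*^{-s}\mathcal J(\tau t_*)$ in $\tau$ implies convergence of the infima, as one sees by restricting $\tau$ to a fine finite grid.

### C.1 Proof of Corollary 3.3

There are $(1+o(1))d^k/k!$ numbers $h_\nu$ of degree $k$. All are of order $d^{-k}$, and the empirical law of $d^kh_\nu$ converges to that of $b_kV_k$.

- In (i), take $t_*=d^{-p}$. The limit of $t_*^{-s}\mathcal J(\tau t_*)$ is the function in the statement.
- In (ii), take $t_*=d^{(p-\gamma)/s}$, so that $d^{-p-1}\ll t_*\ll d^{-p}$. The limit is $R\tau^s+\sigma^2/(\alpha p!)$.
- In (iii), take $t_*=d^{-p-1}$. The limit is $R\tau^s$ for $\tau>b_{p+1}v_+^{p+1}$, and it is infinite for smaller $\tau$.

It remains to check (3). In (i) and (ii), $n\mathcal D(h)\asymp d^p$, while $N(crt_*)$ is $O(d^{p-1})$, and is zero if $p=0$. In (iii), $N(crt_*)=O(d^p)$ and $n\mathcal D(h)\gg d^p$. Theorem 3.2(ii) applies. ∎

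### C.2 Proof of Corollary 3.4

Put $M_j(t)=(b_jr^{-j}/t)^{1/\beta}$. The numbers $h_\nu>t$ of degree $j$ correspond to the multisets of $j$ integers in $[1,d]$ with product below $M_j(t)$. Their number is at most
$$
C\min\{d^j,\ M_j(t)\log^jd\}.
$$
For $j\ge1$ and $M=M_j(t)\le d^j$, comparison with the volume of $\{y\in[0,d]^j:\prod_iy_i<M\}$ shows that it equals
$$
\frac{M}{j!}\sum_{a<j}\frac{\log^a(d^j/M)}{a!}+O(d^{j-1}).\tag{16}
$$
We also have $M_{j+1}(t)\asymp r^{-1/\beta}M_j(t)\asymp M_j(rt)$.

(i) Take $t_*=d^{(p-\gamma)/s}$. Every $h_\nu$ of degree at most $p$ is much larger than $t_*$. The upper bound on $\gamma$ gives $M_{p+1}(t_*)\le d^{p-c}$. Hence
$$
N(\tau t_*)\sim d^p/p!\quad\text{for every }\tau>0,\qquad N(crt_*)=o(d^p).
$$
The first relation and (10) give $\mathcal D(h)\sim\sigma^2d^p/(np!)$. The second is condition (3).

(ii) Take $t_*=(A_d/n)^{\beta/(1+s\beta)}$. Then $M_k(t_*)=d^{k-\vartheta+o(1)}$, with $0<\vartheta<1$. Degrees other than $k$ contribute $o(M_k(t_*))$. So (16) gives
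$$
N(\tau t_*)\sim A_d(\tau t_*)^{-1/\beta}=nt_*^s\,\tau^{-1/\beta}.
$$
By (10) and dominated convergence,
$$
t_*^{-s}\mathcal J(\tau t_*)\to R\tau^s+\sigma^2\tau^{-1/\beta}\int_1^\infty v^{-1/\beta}d\chi(v)
=R\tau^s+\frac{2m^2\sigma^2}{(m+1)(2m+1)}\,\tau^{-1/\beta}.
$$
Minimizing over $\tau$ gives the stated constant. Finally,
$$
N(crt_*)=O\big(d^{k-1}+r^{-1/\beta}M_k(t_*)\log^Ld\big)=o(nt_*^s),
$$
which is condition (3). ∎

### C.3 Proof of Proposition 3.5

Put $k=p+1$ and $b=b_k$. The value of $\lim d^{ks}\mathcal D(h)$ follows as in C.1, with $t_*=d^{-k}$.

By Lemma 4.3(b), $T\succeq(1-o(1))S-o(d^{-k})$. If all $\nu_i\le2$, then $\mathsf A(z^\nu/\sqrt{\nu!})$ is a product of factors $1$, $z_i$ and $(z_i^2-1)/\sqrt2$. These products are orthogonal, because $\mathbb Ez_i^3=0$. Each factor of the last type has squared norm $5/2$, because $\mathbb Ez_i^4=6$.

Keeping only these terms in $S$, we see that $S$ dominates an operator with

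- $(1+o(1))d^p/p!$ eigenvalues at least $cd^{-p}$;
- $(1+o(1))d^p/(p-1)!$ eigenvalues equal to $\frac52bd^{-k}$;
- $(1+o(1))d^k/k!$ eigenvalues equal to $bd^{-k}$.

The second group consists of order $d^{k-1}$ exceptions, which is the order of $N^\partial$ at $t=2bd^{-k}$.

Set $t=\tau bd^{-k}$ in (1). The third group makes the rescaled objective diverge for $\tau<1$. Therefore
$$
\liminf d^{ks}\mathcal D(\lambda)\ge\frac{\sigma^2}{\alpha p!}+\min_{\tau\ge1}\Big\{Rb^s\tau^s+\frac{\sigma^2}{\alpha(p-1)!}\,\chi\Big(\frac5{2\tau}\Big)\Big\}>\frac{\sigma^2}{\alpha p!}+Rb^s .
$$
Since $p\ge1$, we have $n\mathcal D(\lambda)\to\infty$. Proposition 6.1 completes the proof. ∎
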